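\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\dbar}{\bar{\partial}}

\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Ker}{Ker}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Algebraicity of the Frobenius Manifold on Dolbeault Cohomology]
{Algebraicity of the Frobenius Manifold on Dolbeault Cohomology
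and Two Conjectures of Cao and Zhou}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute in closed form the Frobenius manifold which Cao and Zhou
constructed on the Dolbeault cohomology of a closed K\"{a}hler manifold.
It is a germ of an algebraic Frobenius manifold determined by the
cohomology ring. It agrees with quantum cohomology, or with a
Barannikov-Kontsevich Frobenius manifold, only when both potentials
are cubic.
\end{abstract}
\maketitle

The genus zero part of a two-dimensional topological field theory is
encoded in a solution of the WDVV equations, or in the language of
Dubrovin \cite{Dub}, in a Frobenius manifold. Mirror symmetry compares two
geometric sources of such structures. One is quantum cohomology, see e.g.
Kontsevich-Manin \cite{Kon-Man}. The other is the formal Frobenius manifold
attached by Barannikov-Kontsevich \cite{Bar-Kon} to a Calabi-Yau manifold
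$Y$. Manin \cite{Man} extended their construction to differential
Gerstenhaber-Batalin-Vilkovisky (dGBV) algebras.

Cao-Zhou \cite{Cao-Zho1} applied this construction to the forms on a closed
K\"{a}hler manifold $(X,\omega)$, with the operators $\dbar$ and
$\partial^*$. They obtained a formal Frobenius manifold on Dolbeault
cohomology. Its potential $\Phi_X$ is an infinite series built from Green's
operator, convergent near the origin. They conjectured that this Frobenius
manifold can be identified with the quantum cohomology of $X$, and, when
$X$ is Calabi-Yau, with the Barannikov-Kontsevich Frobenius manifold of a
mirror $Y$. A stronger form of the second conjecture appears in
\cite{Cao-Zho4}.

The construction was carried over to de Rham cohomology by Cao-Zhou
\cite{Cao-Zho2}, and to symplectic manifolds with the hard Lefschetz property
by Merkulov \cite{Mer}. Formal structures of this kind now exist on Poisson,
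Jacobi and Hermitian manifolds, by Dotsenko-Shadrin-Vallette
\cite{Dot-Sha-Val}, Cirici-Wilson \cite{Cir-Wil} and Wen \cite{Wen}. They
depend on a trivialization of the BV operator, and a change of
trivialization acts through Givental's group, see
Khoroshkin-Markarian-Shadrin \cite{Kho-Mar-Sha}. Guan-Muro \cite{Gua-Mur}
proved that the trivialization by the Poisson bivector gives nothing but the
cup product. The structure of Cao-Zhou comes from a different trivialization.
For it, Cirici-Horel \cite{Cir-Hor} proved that the cochain level structure
is formal, which leaves the problem of computing the structure on
cohomology. The closest work on this problem that we know is in physics.
Bershadsky-Sadov \cite{Ber-Sad} studied the same action functional, mainly for
$2$-forms on threefolds, as an $A$-model without instantons. They argued that
it depends only on the K\"{a}hler class, and that it is background
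independent up to the square of the volume.

In this paper we compute the structure for every $X$. To the graded ring
$H^*(X,\bC)$ we attach an algebraic Frobenius supermanifold $M$. It consists
of all classes whose component of degree two has the hard Lefschetz property,
and it cannot be enlarged. Its multiplication is the cup product. Its
metric, flat coordinates and potential are rational functions, found by
solving one finite system of linear equations (Theorem \ref{thm:global}).
Up to a constant factor in the metric, the Frobenius manifold of Cao-Zhou is
the germ of $M$ at $-\sqrt{-1}[\omega]$ (Theorem \ref{thm:main}). Thus
$\Phi_X$ is an algebraic function, and all K\"{a}hler classes give germs of
one Frobenius manifold. The potential is cubic exactly when the dual
Lefschetz operator has order at most two on the cohomology ring. This fails
already for curves of genus two.

We then determine when each of the two conjectures holds. The first holds
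if and only if $\Phi_X$ is cubic and the genus zero Gromov-Witten invariants
of $X$ vanish in all nonzero degrees (Theorem \ref{thm:GW}). The second holds
if and only if both potentials are cubic and the two Frobenius algebras are
isomorphic (Theorem \ref{thm:BK}). Here $Y$ is any closed K\"{a}hler
manifold with trivial canonical bundle, and the identifications need not
respect gradings. In particular, both conjectures fail for the quintic. This
does not affect the mirror conjecture of \cite{Bar-Kon}, which compares
quantum cohomology with a different flat structure on the $B$-side.

\section{Periods of a dGBV algebra}

We begin by recalling how the Frobenius manifold of a dGBV algebra is
recovered from its periods. This description is due to Barannikov \cite{Bar}.
We include proofs in the form that we need.

Throughout, $R$ denotes a local Artin supercommutative $\bC$-algebra with
maximal ideal $\fm$, and a subscript $R$ denotes extension of scalars. Formal
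power series are handled through their truncations. We write formulas for
even elements and even vector fields; the general case follows by allowing
odd scalars. The variable $z$ is even, and $O(z^{-k})$ stands for terms in
$z^{-k}, z^{-k-1},\dots$.

Let $(\cA,\wedge,\delta,\Delta)$ be a dGBV algebra, with bracket
$$[a\bullet b]=(-1)^{|a|}\bigl(\Delta(ab)-(\Delta a)b-(-1)^{|a|}a\Delta b\bigr).$$
We make the assumptions of \cite{Man} and \cite[Theorem 1.1]{Cao-Zho1}: the
cohomology $H=H(\cA,\delta)$ is finite dimensional, there is an integral
$\int$ which makes $H$ a Frobenius algebra, and the $\delta\Delta$-lemma
holds. The last condition means (cf. \cite[\S 5]{DGMS}) that
$$\cA=\cH\oplus S\oplus\delta S\oplus\Delta S\oplus\delta\Delta S,$$
where $\cH\subset Z=\Ker\delta\cap\Ker\Delta$ and $\delta\Delta$ is injective
on $S$. In particular $H=Z/\Img\delta\Delta$. Put $D=\delta+z\Delta$. The
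projection $P:\cA\to\cH\cong H$ identifies the $D$-cohomology of $\cA[z]$
with $H[z]$, and that of $\cA[z^{\pm1}]$ with $H[z^{\pm1}]$.

Let $x=\sum x^ae_a$ be the general element of $H$. The Maurer-Cartan equation
$\delta\Gamma+\frac12[\Gamma\bullet\Gamma]=0$ has a formal solution
$\Gamma(x)=\Gamma_1+\Gamma_2+\cdots$ such that $\Gamma_1\in Z$ represents $x$
and $\Gamma_k\in\Img\Delta$ for $k>1$. The formal Frobenius manifold of $\cA$
has flat coordinates $x$, metric $\int ab$, and multiplication defined by
$$\partial_a\Gamma\wedge\partial_b\Gamma-\partial_{a\circ b}\Gamma\in
\Img(\delta+[\Gamma\bullet\cdot\,]).$$
It does not depend on the choice of $\Gamma$ \cite{Cao-Zho3}. We write its
potential as $\Phi=\frac16\int x^3+\Phi_4+\cdots$, and call it {\em cubic} if
$\Phi=\frac16\int x^3$. By an {\em identification} of two formal Frobenius
manifolds we mean an even linear isomorphism of the flat coordinates which
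preserves the multiplication, and preserves the metric up to a constant.

For even $\gamma\in\cA\otimes\fm$ one has
\begin{equation}\label{eqn:twist}
e^{-\gamma/z}De^{\gamma/z}
=z^{-1}\bigl(\delta\gamma+\tfrac12[\gamma\bullet\gamma]\bigr)
+\delta+[\gamma\bullet\cdot\,]+(\Delta\gamma)+z\Delta .
\end{equation}
So $e^{\gamma/z}\cA_R[z]$ is $D$-stable if and only if $\gamma$ solves the
Maurer-Cartan equation. In that case let $T_\gamma\subset H_R[z^{\pm1}]$ be the
set of classes of its $D$-closed elements. Since $\Delta\Gamma=0$, the element
$e^{\Gamma/z}$ is closed. Its class is the {\em period}
$$J(x,z)=P(e^{\Gamma/z})=1+x/z+O(z^{-2}).$$

\begin{lemma}\label{lem:period}
{\rm (a)} $T_{\Gamma(x)}$ is generated over $R[z]$ by the elements
$z\partial_aJ(x)$.

{\rm (b)} Every $T_\gamma$ equals $T_{\Gamma(x)}$ for some
$x\in H\otimes\fm$.

{\rm (c)} $z\partial_a\partial_bJ=\partial_{a\circ b}J$.
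\end{lemma}

\begin{proof}
(a) The elements $\partial_a\Gamma$ are closed for the operator
(\ref{eqn:twist}) with $\gamma=\Gamma$, and modulo $\fm$ they give a basis of
$H(\cA[z],D)$. Induction on the powers of $\fm$ shows that they generate its
cohomology.

(b) The family $\Gamma(x)$ is versal: each solution $\gamma$ is gauge
equivalent to some $\Gamma(x)$ \cite{Bar-Kon, Man}. For odd
$\beta\in\cA\otimes\fm$, consider
$$N=z^{-1}[D,\beta]=z^{-1}(\delta\beta)+(\Delta\beta)-[\beta\bullet\cdot\,].$$
The operator $e^{sN}$ commutes with $D$ and is the identity on cohomology.
It carries $e^{\gamma/z}\cA_R[z]$ onto $e^{\gamma_s/z}\cA_R[z]$, where
$\dot\gamma_s=\delta\beta+[\gamma_s\bullet\beta]$ is the gauge flow. Hence
$T_\gamma$ is gauge invariant.

(c) Write $\partial_a\Gamma\,\partial_b\Gamma-\partial_{a\circ b}\Gamma
=\delta\beta+[\Gamma\bullet\beta]$. Then
$$(z^2\partial_a\partial_b-z\partial_{a\circ b})e^{\Gamma/z}
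=D(\beta e^{\Gamma/z})+z(\partial_a\partial_b\Gamma-\Delta\beta)e^{\Gamma/z}.$$
So $z\partial_a\partial_bJ-\partial_{a\circ b}J$ lies in $T_\Gamma$, and it is
$O(z^{-1})$. Since $z\partial_aJ=e_a+O(z^{-1})$, it vanishes by (a).
\end{proof}

The coefficient of $z^{-k}$ in $J$ is $x^k/k!$ plus terms of higher order in
$x$. By (c), $J$ is determined by the Frobenius manifold, and its
coefficient of $z^{-2}$ is the gradient $\nabla\Phi$. Therefore
\begin{equation}\label{eqn:jet}
J=e^{x/z}+z^{-2}\nabla\Phi_4+(\text{terms of order}\ge4\text{ in }x).
\end{equation}

\section{An algebraic Frobenius supermanifold}

In this section, $H=\oplus_{k=0}^{2n}H^k$, $n\ge1$, is a finite dimensional
graded commutative algebra with $H^0=\bC$, and $\int:H^{2n}\to\bC$ defines a
nondegenerate pairing on it. Let $\pt\in H^{2n}$ have integral $1$, and let $h$
act on $H^k$ by $k-n$. Let $U$ be the set of $v\in H^2$ such that
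$v^k:H^{n-k}\to H^{n+k}$ is bijective for all $k$. We assume that $U$ is not
empty, so it is the complement of a hypersurface. Put
$$V(v)=\frac1{n!}\int v^n,\qquad \eta(a,b)=\int a\cdot(-1)^hb .$$

A class $v$ lies in $U$ if and only if there is an operator $\Lambda_v$ of
degree $-2$ with $[v,\Lambda_v]=h$. This operator is unique, hence
self-adjoint for $\int$. The Weyl element $W_v=e^{-v}e^{\Lambda_v}e^{-v}$ is
also self-adjoint. Multiplication of matrices in $SL_2$ gives
$W_v^2=(-1)^h$, $W_vvW_v^{-1}=-\Lambda_v$, and
\begin{equation}\label{eqn:weyl}
e^{z\Lambda_v}=e^{v/z}\,W_v\,z^h\,e^{v/z}.
\end{equation}
(Such identities are familiar from nilpotent orbits; for their use in quantum
cohomology, see Iritani \cite{Iri}.) It follows that
$\int W_va\cdot W_vb=\eta(a,b)$. Applying (\ref{eqn:weyl}) to $1$, we get
$W_v^{-1}1=V(v)\pt$.

Regard $H$ as an affine superspace with points $u=\sum u_k$, $u_k\in H^k$, and
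set
$$M=\{u\in H: u_2\in U\}.$$
Its ring of functions $\cO$ consists of the polynomials in the $u_k$,
$k\ne2$, whose coefficients are regular functions on $U$.

\begin{lemma}\label{lem:linear}
The map which sends $\alpha$ to the polynomial part in $z$ of
$z^he^{u/z}\alpha$ is an automorphism of the $\cO$-module $H_{\cO}[z]$.
\end{lemma}

\begin{proof}
Let $Q$ be the quotient of $H((z^{-1}))$ by $z^{-h-1}H[[z^{-1}]]$. It is the
direct sum of the $z^jH^k$ with $j+k\ge n$. We must show that
$e^{u/z}:H[z]\to Q$ is bijective over $\cO$. For $j\ge n$ it sends $z^ja$ to
$z^ja$ plus lower powers of $z$. So bijectivity is equivalent to
bijectivity on the parts with $j<n$. These are free of finite rank, hence it
suffices to check at complex points of $M$, where the odd $u_k$ vanish.

The factor $e^{u_0/z}$ is an automorphism of $Q$ and may be dropped. Give
$z^jH^k$ the weight $2j+k$. Then $u_2/z$ preserves weights, and $u_k/z$ raises
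them for $k>2$. The map is thus block triangular, and we may assume
$u=v\in U$. Now $z^he^{v/z}=W_v^{-1}e^{-v/z}e^{z\Lambda_v}$ by
(\ref{eqn:weyl}). Since $e^{z\Lambda_v}$ is an automorphism of $H[z]$, and
$W_v^{-1}e^{-v/z}$ maps $z^{-1}H[[z^{-1}]]$ onto itself, the lemma follows.
\end{proof}

Hence there is a unique $\zeta(u,z)\in H_{\cO}[z]$ such that
\begin{equation}\label{eqn:I}
I(u,z):=z^he^{u/z}\zeta(u,z)=\pt+\frac{\tau(u)}z+\frac{\sigma(u)}{z^2}+O(z^{-3})
\end{equation}
for some $\tau,\sigma\in H_{\cO}$. By the proof, $\zeta$ has degree less than
$n$ in $z$, and is found by solving $n\dim H$ linear equations. It does not
depend on $u_0$, and $\zeta(v,z)=1/V(v)$ for $v\in U$. At any complex point,
its component of weight zero is $1/V(u_2)$, by triangularity. So
$\zeta_0=\zeta(u,0)$ is invertible in the algebra $H_{\cO}$.

The next theorem is an instance of Barannikov's construction of Frobenius
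manifolds from opposite subspaces \cite{Bar}. What is specific here is the
subspace $z^{-h-1}H[[z^{-1}]]$, which involves no choice of $v$.

\begin{theorem}\label{thm:global}
Give each tangent space $T_uM=H$ the multiplication of $H$ and the metric
$$g_u(a,b)=\int\zeta_0(u)^2\,ab .$$
Then $M$ is a Frobenius supermanifold with flat identity. The map
$\tau:M\to H$ is \'{e}tale and $g=\tau^*\eta$. In the flat coordinates
$\tau$, the potential is
\begin{equation}\label{eqn:F}
F=\frac1{3-2n}\,\eta\bigl(\sigma,(h-n+1)\tau\bigr)\in\cO .
\end{equation}
The tensor $g$ does not extend holomorphically to any point of
$H\setminus M$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:linear}, an element of
$\mathcal T=z^he^{u/z}H_{\cO}[z]$ is determined by its polynomial part. For
every vector field $\xi$, the operator $z\xi$ preserves $\mathcal T$, and
$$z\xi I=z^he^{u/z}\bigl((\xi u)\zeta+z\xi\zeta\bigr)
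=\xi\tau+z^{-1}\xi\sigma+O(z^{-2}).$$
If $f=z^he^{u/z}\alpha$ and $f'=z^he^{u/z}\alpha'$ lie in $\mathcal T$, then
$\eta(f(-z),f'(z))=\int\alpha(-z)\alpha'(z)$, a polynomial in $z$. Take
$f=z\xi I$, $f'=z\xi'I$, and compare the coefficients of $z^0$ and $z^{-1}$:
$$\eta(\xi\tau,\xi'\tau)=g(\xi,\xi'),\qquad
\eta(\xi\tau,\xi'\sigma)=\eta(\xi\sigma,\xi'\tau).$$
As $g$ is nondegenerate, the first identity shows that $\tau$ is \'{e}tale and
$g$ is flat. The second says that $\theta=\eta(\sigma,d\tau)$ is closed.

Let $\xi,\xi'$ be flat, and define $\xi''$ by $\xi''\tau=\xi\xi'\sigma$. The
elements $z^2\xi\xi'I$ and $z\xi''I$ of $\mathcal T$ have the same polynomial
part, so they are equal. Removing the factor $z^he^{u/z}$ and setting $z=0$,
we get $(\xi u)(\xi'u)\zeta_0=(\xi''u)\zeta_0$. Thus $\xi''=\xi\circ\xi'$, and
\begin{equation}\label{eqn:QDE}
z\,\xi\xi'I=(\xi\circ\xi')I .
\end{equation}
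If $dF=\theta$, then for flat fields
$\xi_1\xi_2\xi_3F=\eta(\xi_1\xi_2\sigma,\xi_3\tau)=g(\xi_1\circ\xi_2,\xi_3)$,
so $F$ is a potential. The identity $\partial/\partial u_0$ is flat because
$\partial\tau/\partial u_0=\pt$.

Uniqueness in (\ref{eqn:I}) gives $I(su,sz)=s^{h-n}I(u,z)$ for $s\in\bC^*$.
Hence $\tau(su)=s^{h-n+1}\tau(u)$ and $\sigma(su)=s^{h-n+2}\sigma(u)$, and
$\theta$ is homogeneous of degree $3-2n\ne0$. Contracting $\theta$ with the
radial vector field, we obtain (\ref{eqn:F}).

For the last assertion, we first compute $d\tau$ at a point $v\in U$. There,
by (\ref{eqn:weyl}),
$$e^{v/z}W_v\,z\partial_aI=e^{z\Lambda_v}\bigl(a/V(v)+z\partial_a\zeta\bigr).$$
The coefficients of $z^0$ give $d\tau=V(v)^{-1}W_v^{-1}$. Suppose now that $g$
extends to a point $u^0$, and let $v^0=u^0_2$. Since $g$ is polynomial in the
$u_k$, $k\ne2$, its coefficients are regular at $v^0$. So $g$ extends to the
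point $v^0\in H$. Along $U$ we have $g(a,b)=V^{-2}\int ab$. Therefore
$V(v^0)\ne0$, and $g$ is a flat nondegenerate metric on a ball around $v^0$.
The intersection of the ball with $M$ is connected, so the parallel coframe
$d\tau$ extends to a coframe on the ball. Then $W_v^{\pm1}$ and
$\Lambda_v=-W_vvW_v^{-1}$ extend to $v^0$. The relation $[v,\Lambda_v]=h$
persists, so $v^0\in U$ and $u^0\in M$.
\end{proof}

\section{The Frobenius manifold on Dolbeault cohomology}

From now on $(X,\omega)$ is a closed connected K\"{a}hler manifold of
dimension $n\ge1$, and $\cA=\Omega^{*,*}(X)$, $\delta=\dbar$,
$\Delta=\partial^*$ is the dGBV algebra of \cite{Cao-Zho1}. Its cohomology $H$
is the ring $H^*(X,\bC)$, and its potential is $\Phi_X$. Let
$w=-\sqrt{-1}\,\omega$, and let $\lambda$ be $\sqrt{-1}$ times the adjoint of
$\omega\wedge$. The K\"{a}hler identities read
\begin{equation}\label{eqn:kahler}
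[w,\lambda]=h,\qquad[\lambda,\delta]=\Delta,\qquad[\lambda,\Delta]=0 .
\end{equation}
We put $v=[w]\in U$ and $\Lambda=\Lambda_v$.

An even operator $\mu$ on a supercommutative algebra, with $\mu1=0$, has
{\em order at most two} if $\{a,b\}=\mu(ab)-(\mu a)b-a\mu b$ is a biderivation.
By polarization, this is equivalent to
$\mu(x^3)-3x\mu(x^2)+3x^2\mu x=0$ for all even $x$, over all $R$. The
contraction $\lambda$ has order at most two on forms. The following lemma is
a version, for exponentials, of the triviality results in \cite{Gua-Mur} and
\cite{Cir-Wil}.

\begin{lemma}\label{lem:exp}
Let $\mu$ be a nilpotent operator of order at most two on an algebra $A$, and
let $\Theta\in A[z]\otimes\fm$ be even. Then
$e^{z\mu}e^{\Theta/z}=e^{\Theta'/z}$ for some $\Theta'\in A[z]\otimes\fm$.
\end{lemma}

\begin{proof}
The element $\Theta_s=z\log(e^{sz\mu}e^{\Theta/z})$ is a polynomial in $s$
and $z^{\pm1}$. From $\mu e^y=(\mu y+\frac12\{y,y\})e^y$ we get
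$\partial_s\Theta_s=z\mu\Theta_s+\frac12\{\Theta_s,\Theta_s\}$. By induction
on the powers of $s$, no negative power of $z$ occurs in $\Theta_s$.
\end{proof}

\begin{proposition}\label{prop:J}
There is $\Theta\in H[z][[x]]$, vanishing at $x=0$, such that
$$J=e^{z\Lambda}e^{\Theta/z}.$$
\end{proposition}

\begin{proof}
By (\ref{eqn:kahler}), $[w,\Delta]=\delta$, and both $w$ and $\lambda$ preserve
$Z$ and $\Img\delta\Delta$. So $\lambda$ induces an operator on
$H=Z/\Img\delta\Delta$, which must be $\Lambda$. Also
$D=e^{z\lambda}\delta e^{-z\lambda}$.

Write $e^{\Gamma/z}=j+D\beta$, where $j$ has coefficients in $Z$ and
represents $J$. Apply $e^{-z\lambda}$. By Lemma \ref{lem:exp},
$$e^{\tilde\Theta/z}=e^{-z\lambda}j+\delta(e^{-z\lambda}\beta)$$
for some $\tilde\Theta\in\cA[z][[x]]$. The right side is $\delta$-closed and
$\delta$ is a derivation, so $\delta\tilde\Theta=0$. Passing to the
$\delta$-cohomology ring, we get $e^{\Theta/z}=e^{-z\Lambda}J$ with
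$\Theta=[\tilde\Theta]$.
\end{proof}

Call a formal series {\em algebraic} if the coefficient of each monomial in
the odd variables is algebraic over the field of rational functions of the
even variables. We can now prove our main result.

\begin{theorem}\label{thm:main}
For any closed K\"{a}hler manifold $(X,\omega)$, the formal Frobenius manifold
of $(\Omega^{*,*}(X),\wedge,\dbar,\partial^*)$ is the completion at
$v=-\sqrt{-1}[\omega]$ of the Frobenius supermanifold $M$ of the ring
$H^*(X,\bC)$, with its metric multiplied by $V(v)^2$. Explicitly,
$$x=v+V(v)W_v\tau(u),\qquad\Phi_X(x)=V(v)^2F(u),$$
the second equality holding up to terms of degree at most two in $x$. In
particular, $\Phi_X$ is algebraic, and in the coordinates $u$ the
multiplication is the cup product.
\end{theorem}

\begin{proof}
Write $\Theta=y+z\Theta_1$ with $y\in H[[x]]$, and put $u=v+y$. By Proposition
\ref{prop:J} and (\ref{eqn:weyl}),
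$$z^he^{u/z}e^{\Theta_1}=W_v^{-1}e^{-v/z}J
=V(v)\pt+z^{-1}W_v^{-1}(x-v)+O(z^{-2}).$$
By Lemma \ref{lem:linear}, this series equals $V(v)I(u,z)$, which gives the
formula for $x$. Since $\tau$ is \'{e}tale, $x\mapsto u$ is an isomorphism onto
the completion of $M$ at $v$. It carries the metric $\int ab$ to $V(v)^2g$,
because $\int W_va\cdot W_vb=\eta(a,b)$. The series $J$ and $I$ differ by an
invertible operator which is independent of $x$. So Lemma \ref{lem:period}(c)
and (\ref{eqn:QDE}) show that the multiplications agree, and then so do the
potentials. Finally, $F$ is a regular function, and the formal inverse of an
\'{e}tale map is algebraic.
\end{proof}

\begin{proposition}\label{prop:cubic}
The quartic term of $\Phi_X$ is given by
$$\nabla\Phi_4=\tfrac16\bigl(\Lambda(x^3)-3x\Lambda(x^2)+3x^2\Lambda x\bigr).$$
The following are equivalent: $\Phi_X$ is cubic; $\Phi_4=0$; $\Lambda$ has
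order at most two on the ring $H$.
\end{proposition}

\begin{proof}
By (\ref{eqn:jet}), up to terms of order four in $x$,
$$\Theta/z=\log(e^{-z\Lambda}J)
=\log(e^{-z\Lambda}e^{x/z})+z^{-2}e^{-z\Lambda}\nabla\Phi_4 .$$
The cubic part of the first term on the right is $z^{-3}$ times that of
$\log(e^{-z\Lambda}e^x)$, and
$\log(e^{-z\Lambda}e^x)\equiv x-ze^{-x}\Lambda e^x$ modulo $z^2$. The left side
has no term in $z^{-2}$. So $\nabla\Phi_4$ is the cubic part of
$e^{-x}\Lambda e^x$, as claimed. In particular, if $\Phi_4=0$ then $\Lambda$ has
order at most two. In that case Lemma \ref{lem:exp} gives $J=e^{\Theta'/z}$
with $\Theta'\in H[z][[x]]$. As $\log J=x/z+O(z^{-2})$, we get $J=e^{x/z}$,
and $\Phi_X$ is cubic.
\end{proof}

\begin{remark}\label{rem:examples}
For a curve, $\zeta=1/\int u_2$, and $\tau$ is Dubrovin's inversion
\cite[Appendix B]{Dub}. Theorem \ref{thm:main} gives
$$\Phi_X=\frac16\int x^3-\frac{(\int x_1^2)^2}{8\int(v-x_2)},\qquad x_k\in H^k.$$
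The last term is nonzero exactly when the genus is at least two.

For a threefold, on $U\subset M$ we have $\tau=u^2/2V=d\log V$, $\sigma=u/V$
and $F=-1/V$. Thus $-F|_U$ is the multiplicative Legendre transform of the
cubic form, in the sense of Etingof-Kazhdan-Polishchuk \cite{Eti-Kaz-Pol}. For
the blow-up of $\mathbb{CP}^3$ at a point, $V=(a^3+b^3)/6$ and
$F|_U=-\frac29(\tau_a^{3/2}+\tau_b^{3/2})^2$. So $\Phi_X$ need not be rational.
\end{remark}

\begin{remark}\label{rem:HK}
As $M$ is connected, whether $\Phi_X$ is cubic depends only on the ring $H$.
It is cubic for a complex torus, where the harmonic forms of a flat metric
form a subalgebra. It is also cubic for a hyperk\"{a}hler manifold, with
parallel holomorphic symplectic form $\varphi$. Indeed, contraction with
$\varphi^{-1}$ has order at most two, commutes with $\dbar$ and preserves
harmonic forms. So it has order at most two on $H$, and so does its conjugate.
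Their sum is $\Lambda_{\varphi+\bar\varphi}$, and $\varphi+\bar\varphi$ is a
K\"{a}hler form for another complex structure.
\end{remark}

\begin{remark}\label{rem:symplectic}
We have used only (\ref{eqn:kahler}) and the $\delta\Delta$-lemma. Hence
Theorem \ref{thm:main}, Proposition \ref{prop:cubic} and the theorems below
hold also for the de Rham dGBV algebras of \cite{Cao-Zho2} and \cite{Mer}, on
any closed symplectic manifold with the hard Lefschetz property. There
$\delta=d$, $w=\pm\omega$ according to the sign convention for $\Delta$, and
$\lambda$ is contraction with the Poisson bivector.
\end{remark}

\section{Comparison with quantum cohomology}

Let $\bK$ be the Novikov field of series $\sum c_iq^{r_i}$, with $c_i\in\bC$
and real $r_i\to\infty$. Up to terms of degree at most two, the potential of
quantum cohomology is
$$\Psi_X=\frac16\int x^3+\sum_{\beta\ne0}\sum_{\ell}
\frac{q^{\omega\cdot\beta}}{\ell!}\langle x,\dots,x\rangle_{0,\ell,\beta}
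\in\bK[[x]],$$
where $\beta$ runs over $H_2(X,\mathbb Z)$ modulo torsion. Only finitely many
$\beta$ with bounded $\omega\cdot\beta$ contribute, and all have
$\omega\cdot\beta>0$. We shall use the divisor axiom \cite{Kon-Man}: for
$\beta\ne0$, inserting a class $t\in H^2$ multiplies an invariant by
$t\cdot\beta$.

\begin{lemma}\label{lem:transcendental}
If $C(s)=\sum_{r>0}c_rq^re^{rs}\in\bK[[s]]$, with $c_r\in\bC$, is algebraic
over $\bK(s)$, then $C=0$.
\end{lemma}

\begin{proof}
Take a nontrivial relation $\sum_{i,j}p_{ij}s^iC^j=0$. Write
$p_{ij}=\sum_\rho p_{ij,\rho}q^\rho$ and $C^j=\sum_rc_{j,r}q^re^{rs}$. The
coefficient of $q^N$ is the finite sum
$$\sum_{i,r}\Bigl(\sum_jp_{ij,N-r}\,c_{j,r}\Bigr)s^ie^{rs}=0 .$$
The functions $s^ie^{rs}$ are linearly independent. Hence
$\sum_jp_{ij,\rho}c_{j,r}=0$ for all $i,\rho,r$, that is,
$\sum_jp_{ij,\rho}C^j=0$ for all $i,\rho$. So $C$ is algebraic over $\bC$, and
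therefore lies in $\bC$. It has no term in $q^0$, so it vanishes.
\end{proof}

\begin{theorem}\label{thm:GW}
The Frobenius manifold on the Dolbeault cohomology of $X$ can be identified
over $\bK$ with the quantum cohomology of $X$ if and only if $\Lambda$ has order
at most two on $H$, and all genus zero Gromov-Witten invariants
$\langle a_1,\dots,a_\ell\rangle_{0,\ell,\beta}$ with $\beta\ne0$ vanish.
\end{theorem}

\begin{proof}
Under the two conditions, both potentials equal $\frac16\int x^3$.
Conversely, suppose that there is an identification. Linear substitutions and
derivatives of algebraic series are algebraic. So by Theorem \ref{thm:main},
for $\ell\ge4$ the series
$$\partial_{a_1}\cdots\partial_{a_\ell}\Psi_X(s[\omega])
=\pm\sum_{\beta\ne0}\langle a_1,\dots,a_\ell\rangle_{0,\ell,\beta}\,
q^{\omega\cdot\beta}e^{s\,\omega\cdot\beta}$$
is algebraic over $\bK(s)$. By Lemma \ref{lem:transcendental},
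$\sum_{\omega\cdot\beta=r}\langle a_1,\dots,a_\ell\rangle_{0,\ell,\beta}=0$ for
every $r>0$. By inserting more classes from $H^2$, we may weight this finite
sum by any polynomial in $\beta$. Hence each term vanishes. Inserting copies of
$[\omega]$ removes the restriction $\ell\ge4$. Thus $\Psi_X$ is cubic, so
$\Phi_X$ is cubic, and Proposition \ref{prop:cubic} applies.
\end{proof}

\begin{remark}
The first conjecture of \cite{Cao-Zho1} therefore fails for $\mathbb{CP}^n$ and
for the quintic. It also fails for curves of genus at least two, although they
contain no rational curves. By Remark \ref{rem:HK} it holds for complex tori
and hyperk\"{a}hler manifolds, since these deform to manifolds without
rational curves.
\end{remark}

\begin{remark}
The same answer is obtained if $q$ is given a positive value for which
$\Psi_X$ converges absolutely near $x=0$. For $\ell\ge4$, the restriction of
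$\partial_{a_1}\cdots\partial_{a_\ell}\Psi_X$ to $H^2$ is then a Fourier series
without constant term on a tube around $\sqrt{-1}H^2(X,\mathbb R)$. A periodic
algebraic function is constant, so if this series is algebraic, all its
coefficients vanish.
\end{remark}

\section{Comparison with the Barannikov-Kontsevich construction}

We compare the two sides through an invariant which records the quadratic
relations among the periods. That monodromy restricts algebraic period maps is
also the theme of Friedman-Laza \cite{Fri-Laz}.

For a dGBV algebra as in Section 1, let
$$E\subset H[z_1^{\pm1}]\otimes H[z_2^{\pm1}]$$
be the span of the coefficients, in a basis of $R$, of all
$f(z_1)\otimes f'(z_2)$ with $f,f'\in T_\gamma$. Here $R$ and the solution
$\gamma$ are arbitrary. By Lemma \ref{lem:period}, $E$ is the
$\bC[z_1,z_2]$-module generated by the Taylor coefficients in $x$ of the series
\begin{equation}\label{eqn:gen}
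z_1\partial_aJ(x,z_1)\otimes z_2\partial_bJ(x,z_2).
\end{equation}
So $E$ is preserved by identifications. An even operator $\xi$ on
$H[z^{\pm1}]$ acts on the tensor square by $\xi\otimes1+1\otimes\xi$. Let $\fn$
be the Lie algebra of those $\xi$ which preserve $E$.

\begin{lemma}\label{lem:A}
For the Dolbeault dGBV algebra of $X$ we have $z\partial_z+v/z\in\fn$. If
$v/z\in\fn$, then $\Phi_X$ is cubic.
\end{lemma}

\begin{proof}
In the notation of the proof of Theorem \ref{thm:main},
$z\partial_aJ=e^{z\Lambda}e^{y/z}(e^{\Theta_1}\partial_a\Theta)$. Modulo $\fm$,
the last factors form the basis $e^{-z\Lambda}e_a$ of $H[z]$. Hence
$T_{\Gamma(x)}=e^{z\Lambda}e^{y/z}H_R[z]$. Since $y$ is a system of
coordinates, $E=(e^{z_1\Lambda}\otimes e^{z_2\Lambda})E_0$, where $E_0$ is
spanned by the Taylor coefficients in $y$ of
$$e^{y/z_1}\alpha(z_1)\otimes e^{y/z_2}\alpha'(z_2),\qquad\alpha,\alpha'\in H[z].$$
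The space $E_0$ is preserved by $z\partial_z$ and $h$, by homogeneity, and by
$v/z$, which acts as a derivative in $y$. Conjugating these three operators by
$e^{z\Lambda}$, we find that $\fn$ contains
$$z\partial_z-z\Lambda,\qquad h+2z\Lambda,\qquad v/z-h-z\Lambda .$$
Their sum is $z\partial_z+v/z$.

If $v/z\in\fn$, it follows that $z\partial_z\in\fn$ and $z\Lambda\in\fn$, so
$E=E_0$. The map $f\otimes f'\mapsto f(-z)f'(z)$ sends $E_0$ into $H[z]$. As
$J\in T_\Gamma$, the product $J(x,-z)J(x,z)$ has no negative powers of $z$. By
(\ref{eqn:jet}) its cubic part is $2z^{-2}\nabla\Phi_4$. Thus $\Phi_4=0$, and
Proposition \ref{prop:cubic} applies.
\end{proof}

Now let $Y$ be a closed connected K\"{a}hler manifold of dimension $m$ with a
holomorphic volume form $\Omega$. The dGBV algebra of \cite{Bar-Kon} is
$$\cB=\oplus_{p,q}\cB^{p,q},\qquad\cB^{p,q}=\Omega^{0,q}(Y,\Lambda^pTY).$$
It acts on forms by contraction and wedge product, and the isomorphism
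$\gamma\mapsto\gamma\vdash\Omega$ carries $\delta$, $\Delta$ to $\dbar$,
$\partial$. We shift the parity of forms by $m$, so that this isomorphism is
even. Denote the potential by $\Phi^Y$ and the cohomology by
$H_Y=\oplus_k H_Y^k$, where $k=p+q$. Given a K\"{a}hler metric with Green's
operator $G$, we take for $P$ the harmonic projection, and for $\Gamma$ the
solution of Tian \cite{Tia} and Todorov \cite{Tod}. It is determined
recursively by
\begin{equation}\label{eqn:TT}
\Gamma=\Gamma_1-\tfrac12K(\Gamma\wedge\Gamma),\qquad K=\dbar^*\partial G,
\end{equation}
with $\Gamma_1$ harmonic. Operators on forms are transported to $\cB$ by the
above isomorphism.

Define $c:\cB[z^{\pm1}]\to\Omega^*(Y)[z^{\pm1}]$ by
$c(\gamma)=z^p\gamma\vdash\Omega$ for $\gamma\in\cB^{p,q}$. Then $cD=dc$, so $c$
identifies $H_Y[z^{\pm1}]$ with $H^*(Y,\bC)[z^{\pm1}]$. For $a\in H^1(Y,TY)$, it
carries the operator $a/z$ to the contraction
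$\iota_a:H^{r,s}(Y)\to H^{r-1,s+1}(Y)$.

\begin{lemma}\label{lem:flat}
In a smooth proper holomorphic family of such manifolds $Y_t$, the subspace
$c(E)\subset H^*(Y_t,\bC)^{\otimes2}[z_1^{\pm1},z_2^{\pm1}]$ is locally constant.
\end{lemma}

\begin{proof}
We first describe the spaces $c(T_\gamma)$ in terms of forms. Let $\cC$ be the
$\bC[z]$-algebra of operators on $\Omega^*(Y)[z^{\pm1}]$ generated by wedge
products with forms and by the operators $z\iota_\xi$, where $\xi$ is a complex
vector field. Supercommutators in $\cC$ lie in $z\cC$. So the exponentials of
the even elements of $z^{-1}\cC\otimes\fm$ form a group $\cG_R$, which does not
depend on the complex structure. Put
$$\cF=c(\cB[z])=\oplus_r\,z^{m-r}\Omega^{r,*}(Y)[z].$$
Through $c$, multiplication by $\cB$ is the subalgebra of $\cC$ generated by the
$(0,*)$-forms and the $z\iota_\xi$ with $\xi$ of type $(1,0)$. It preserves $\cF$.
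The remaining generators are $z$, the $(1,0)$-forms, and the $z\iota_\xi$ with
$\xi$ of type $(0,1)$. They map $\cF$ into $z\cF$. Hence each element of
$z^{-1}\cC$ is the sum of an element of $z^{-1}\cB$ and an element which preserves
$\cF$. By the Campbell-Hausdorff formula and induction on the powers of $\fm$,
each element of $\cG_R$ has the form $e^{\gamma/z}k$, with
$\gamma\in\cB\otimes\fm$ and $k\cF_R=\cF_R$. By (\ref{eqn:twist}), the spaces
$c(T_\gamma)$ are therefore exactly the images in cohomology of the $d$-stable
modules in the orbit $\cG_R\cF_R$.

Now restrict the family to a short real analytic arc and trivialize it real
analytically. We use the following fact \cite[Chapter VII]{Kat}: for a real
analytic family of self-adjoint elliptic operators whose kernels have constant
dimension, the projections onto the kernels and the Green's operators are real
analytic families of operators between Sobolev spaces. The construction of
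Kodaira-Spencer \cite{Kod-Spe}, which uses such a projection, then gives
K\"{a}hler metrics on $Y_t$ which are analytic in $t$. Choose the volume forms
and bases of harmonic forms analytically as well. By (\ref{eqn:TT}), each
Taylor coefficient in $x$ of $\Gamma_t$ is analytic in $t$. Hence so is the
image $\varepsilon(t)$ under $c_t$ of each Taylor coefficient of
(\ref{eqn:gen}). It takes values in a finite dimensional space.

Fix a point $t_1$ of the arc, and let $R$ be a truncation of $\bC[[x,t-t_1]]$.
Over $R$, the complex structure of $Y_t$ is conjugate to that of $Y_{t_1}$ by a
bundle automorphism which is the identity modulo $\fm$. So
$\cF_t=e^N(\cF_{t_1})_R$, where $N$ is a sum of operators
$\alpha\wedge\iota_\xi$, with $\alpha$ a $1$-form, and with coefficients in $\fm$.
Thus $e^N\in\cG_R$. Also $e^{\Gamma_t/z}$ acts through $c_t$ as an element of
$\cG_R$. The $d$-stable module $e^{\Gamma_t/z}\cF_t$ therefore lies in the orbit
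of $(\cF_{t_1})_R$. By the first paragraph, all Taylor coefficients of
$\varepsilon$ at $t_1$ belong to $c(E_{t_1})$. By analyticity,
$\varepsilon(t)\in c(E_{t_1})$ along the whole arc. Hence
$c(E_t)\subset c(E_{t_1})$ for all $t$ and $t_1$.
\end{proof}

\begin{lemma}\label{lem:B}
For the dGBV algebra $\cB$ we have $a/z\in\fn$ for all $a\in H_Y^2$.
\end{lemma}

\begin{proof}
{\em Step 1: parallel classes.} By Yau \cite{Yau}, any K\"{a}hler class contains
a Ricci-flat K\"{a}hler form $\varpi$. Let $L=\varpi\wedge$. By Bochner's
principle, harmonic $(0,2)$-forms and holomorphic bivector fields are parallel.
Let $\beta$ be a harmonic $(0,2)$-form, acting by wedge product. Each of the
operators
$$\beta,\qquad(\bar\beta)^*,\qquad[L^*,\beta]$$
is the action of a parallel element $a$, lying in $\cB^{0,2}$, $\cB^{2,0}$,
$\cB^{1,1}$ respectively. The first two kinds give all of $H^2(Y,\cO_Y)$ and
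$H^0(Y,\Lambda^2TY)$. For the third kind, $[L,a]=2\beta$. Hence the map
\begin{equation}\label{eqn:pol}
H^1(Y,TY)\to H^2(Y,\cO_Y),\qquad a\mapsto\iota_a[\varpi],
\end{equation}
is onto, and the third kind gives a complement to its kernel.

In all three cases $a$ is parallel, so it commutes with the Laplacian. We claim
that $KaK=0$, that is, $\partial\dbar^*a\,\partial\dbar^*=0$. In the first
case $a$ commutes with $\partial$, and in the second with $\dbar^*$, so the
claim is clear. In the third case
$[a,\partial]=[[L^*,\partial],\beta]=\sqrt{-1}\,[\dbar^*,\beta]$, and
$$\partial\dbar^*a\,\partial\dbar^*
=\sqrt{-1}\,\partial\dbar^*[\dbar^*,\beta]\dbar^*=0 .$$
As $a\Gamma_1$ and $a^2$ are harmonic, (\ref{eqn:TT}) now gives
$K(a\Gamma)=K(a^2)=0$, and then $\Gamma(x+sa)=\Gamma(x)+sa$. So
$\partial_aJ=(a/z)J$. Thus $a/z$ acts on the series (\ref{eqn:gen}) as a
derivative in $x$, and $a/z\in\fn$.

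{\em Step 2: projective $Y$.} Take $[\varpi]$ very ample. The deformations of
$Y$ are unobstructed \cite{Tia, Tod} and (\ref{eqn:pol}) is onto, so the Hilbert
scheme is smooth at $Y$. An open part of it is the base of a smooth projective
family whose Kodaira-Spencer map at $Y$ has as image the kernel of
(\ref{eqn:pol}). Let $\mathbf G\subset GL(H^*(Y,\bC))$ be the Zariski closure of
the monodromy group. By Lemma \ref{lem:flat}, $\mathbf G$ preserves $c(E)$.

We use two theorems of Deligne \cite[4.1.2, 4.2.6]{Del} on smooth projective
families over a smooth quasi-projective base: the monodromy representation is
semisimple, and the Hodge components of a monodromy invariant tensor are flat.
By the first, $\mathbf G$ is reductive, so its Lie algebra consists of the
endomorphisms which annihilate all invariant tensors. By Griffiths' formula, for
$a$ in the image of the Kodaira-Spencer map, $\iota_a$ is the part of type
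$(-1,1)$ of the Gauss-Manin derivative. It annihilates every flat tensor of pure
type, hence by the second theorem every invariant tensor. So $\iota_a$ lies in
the Lie algebra of $\mathbf G$, and $a/z\in\fn$. Together with Step 1, this
proves the lemma for projective $Y$.

{\em Step 3: arbitrary $Y$.} By Step 1 we may assume $a\in H^1(Y,TY)$. Since
the Kuranishi space is smooth and (\ref{eqn:pol}) is onto, Green's density
criterion \cite[Proposition 5.20]{Voi} and Kodaira's embedding theorem give
projective fibers $Y_t$ arbitrarily close to $Y$. Extend $a$ continuously to
classes $a_t\in H^1(Y_t,TY_t)$. By Step 2 and Lemma \ref{lem:flat},
$\iota_{a_t}$ preserves the fixed space $c(E)$ whenever $Y_t$ is projective. The
endomorphisms of $H^*(Y,\bC)$ which preserve $c(E)$ form a linear subspace, which
is closed. So $\iota_a$ preserves $c(E)$.
\end{proof}

\begin{theorem}\label{thm:BK}
Let $X$ be a closed K\"{a}hler manifold, and $Y$ a closed K\"{a}hler manifold
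with trivial canonical bundle. The Frobenius manifold on the Dolbeault
cohomology of $X$ can be identified with the Barannikov-Kontsevich Frobenius
manifold of $Y$ if and only if $\Phi_X$ and $\Phi^Y$ are both cubic and the
Frobenius superalgebras $H^*(X,\bC)$ and $H_Y$ are isomorphic, up to a constant
factor in the integral.
\end{theorem}

\begin{proof}
The conditions are clearly sufficient. Conversely, an identification matches
the algebras at the origin, the periods, and the Lie algebras $\fn$. Let $h_Y$
act on $H_Y^k$ by $k$. The operator $K$ has degree $-2$ on $\cB$, so the Taylor
coefficients of (\ref{eqn:gen}) are homogeneous when $z_1$ and $z_2$ are given
degree two. Hence $\chi=2z\partial_z+h_Y\in\fn$. By Lemma \ref{lem:A},
$$v/z-\tfrac12h_Y=(z\partial_z+v/z)-\tfrac12\chi\in\fn .$$
Write $v=\sum v_k$ with $v_k\in H_Y^k$. We have $[\chi,h_Y]=0$ and
$[\chi,v_k/z]=(k-2)v_k/z$. Since $\fn$ is stable under $[\chi,\cdot\,]$, it
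contains $v_k/z$ for every $k\ne2$. By Lemma \ref{lem:B} it also contains
$v_2/z$. Therefore $v/z\in\fn$, and $\Phi_X$ is cubic by Lemma \ref{lem:A}. Then
$\Phi^Y$ is cubic too.
\end{proof}

\begin{corollary}
Let $Y$ be a Calabi-Yau threefold which is a fiber of a smooth projective family
over a connected smooth base, with monodromy Zariski dense in $Sp(H^3(Y,\bC))$.
Then the Barannikov-Kontsevich Frobenius manifold of $Y$ cannot be identified
with the Frobenius manifold on the Dolbeault cohomology of any closed
K\"{a}hler manifold.
\end{corollary}

\begin{proof}
Otherwise $\Phi^Y$ is cubic, and $J=e^{x/z}$. For small $x\in H^1(Y,TY)$,
$c(J)$ is the class of a holomorphic volume form on the deformation $Y_x$
\cite{Tia, Tod}. Its components $\Pi_j=\iota_x^j[\Omega]/j!\in H^{3-j,j}(Y)$
satisfy
$$\int_Y\Pi_1\wedge\Pi_2+3\int_Y\Pi_0\wedge\Pi_3=0 .$$
So the quadratic forms on $H^3(Y,\bC)$ which vanish on the volume forms of all
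nearby fibers form a nonzero proper subspace. By analytic continuation it is
monodromy invariant. This contradicts the irreducibility of the symmetric
square of the standard representation of the symplectic group.
\end{proof}

\begin{remark}
The corollary applies to every smooth quintic, by Beauville \cite{Bea}, and to
every smooth member of the mirror quintic family, by Beukers-Heckman
\cite{Beu-Hec}. So for this mirror pair the second conjecture of \cite{Cao-Zho1}
fails in both directions, for all K\"{a}hler classes. Quasi-isomorphic dGBV
algebras have the same Frobenius manifold \cite{Cao-Zho3}. Hence, by Remark
\ref{rem:symplectic}, the conjecture of \cite{Cao-Zho4} fails as well.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bar} S. Barannikov,
{\em Quantum periods I. Semi-infinite variations of Hodge structures},
{\bf Internat. Math. Res. Notices} (2001), no. 23, 1243--1264.

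\bibitem{Bar-Kon} S. Barannikov, M. Kontsevich,
{\em Frobenius manifolds and formality of Lie algebras of polyvector fields},
{\bf Internat. Math. Res. Notices} (1998), no. 4, 201--215.

\bibitem{Bea} A. Beauville,
{\em Le groupe de monodromie des familles universelles d'hypersurfaces et
d'intersections compl\`{e}tes},
in {\bf Complex analysis and algebraic geometry}, 8--18,
Lecture Notes in Math., 1194, Springer, 1986.

\bibitem{Ber-Sad} M. Bershadsky, V. Sadov,
{\em Theory of K\"{a}hler gravity}, hep-th/9410011.

\bibitem{Beu-Hec} F. Beukers, G. Heckman,
{\em Monodromy for the hypergeometric function ${}_nF_{n-1}$},
{\bf Invent. Math. 95} (1989), 325--354.

\bibitem{Cao-Zho1} H.-D. Cao, J. Zhou,
{\em Frobenius manifold structure on Dolbeault cohomology and mirror symmetry},
math/9805094.

\bibitem{Cao-Zho2} H.-D. Cao, J. Zhou,
{\em Identification of two Frobenius manifolds in mirror symmetry},
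math/9805095.

\bibitem{Cao-Zho3} H.-D. Cao, J. Zhou,
{\em On quasi-isomorphic DGBV algebras}, math/9904168.

\bibitem{Cao-Zho4} H.-D. Cao, J. Zhou,
{\em DGBV algebras and mirror symmetry}, math/0006123.

\bibitem{Cir-Hor} J. Cirici, G. Horel,
{\em Formality of hypercommutative algebras of K\"{a}hler and Calabi-Yau
manifolds}, arXiv:2302.08492.

\bibitem{Cir-Wil} J. Cirici, S.O. Wilson,
{\em Homotopy BV-algebras in Hermitian geometry}, arXiv:2403.12314.

\bibitem{Del} P. Deligne,
{\em Th\'{e}orie de Hodge II},
{\bf Inst. Hautes \'{E}tudes Sci. Publ. Math. 40} (1971), 5--57.

\bibitem{DGMS} P. Deligne, P. Griffiths, J. Morgan, D. Sullivan,
{\em Real homotopy theory of K\"{a}hler manifolds},
{\bf Invent. Math. 29} (1975), 245--274.

\bibitem{Dot-Sha-Val} V. Dotsenko, S. Shadrin, B. Vallette,
{\em De Rham cohomology and homotopy Frobenius manifolds}, arXiv:1203.5077.

\bibitem{Dub} B. Dubrovin,
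{\em Geometry of $2$D topological field theories},
in {\bf Integrable systems and quantum groups}, 120--348,
Lecture Notes in Math., 1620, Springer, 1996.

\bibitem{Eti-Kaz-Pol} P. Etingof, D. Kazhdan, A. Polishchuk,
{\em When is the Fourier transform of an elementary function elementary?},
{\bf Selecta Math. 8} (2002), 27--66.

\bibitem{Fri-Laz} R. Friedman, R. Laza,
{\em Semi-algebraic horizontal subvarieties of Calabi-Yau type},
arXiv:1109.5632.

\bibitem{Gua-Mur} A. Guan, F. Muro,
{\em Operations on the de Rham cohomology of Poisson and Jacobi manifolds},
arXiv:2312.07321.

\bibitem{Iri} H. Iritani,
{\em $tt^*$-geometry in quantum cohomology}, arXiv:0906.1307.

\bibitem{Kat} T. Kato,
{\bf Perturbation theory for linear operators}, Springer, 1966.

\bibitem{Kho-Mar-Sha} A. Khoroshkin, N. Markarian, S. Shadrin,
{\em Hypercommutative operad as a homotopy quotient of BV},
{\bf Comm. Math. Phys. 322} (2013), 697--729.

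\bibitem{Kod-Spe} K. Kodaira, D.C. Spencer,
{\em On deformations of complex analytic structures III},
{\bf Ann. of Math. 71} (1960), 43--76.

\bibitem{Kon-Man} M. Kontsevich, Y. Manin,
{\em Gromov-Witten classes, quantum cohomology, and enumerative geometry},
{\bf Comm. Math. Phys. 164} (1994), 525--562.

\bibitem{Man} Y. Manin,
{\em Three constructions of Frobenius manifolds: a comparative study},
math/9801006.

\bibitem{Mer} S.A. Merkulov,
{\em Formality of canonical symplectic complexes and Frobenius manifolds},
math/9805072.

\bibitem{Tia} G. Tian,
{\em Smoothness of the universal deformation space of compact Calabi-Yau
manifolds and its Petersson-Weil metric},
in {\bf Mathematical aspects of string theory}, 629--646, World Scientific, 1987.

\bibitem{Tod} A.N. Todorov,
{\em The Weil-Petersson geometry of the moduli space of ${\rm SU}(n\geq3)$
(Calabi-Yau) manifolds I},
{\bf Comm. Math. Phys. 126} (1989), 325--346.

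\bibitem{Voi} C. Voisin,
{\bf Hodge theory and complex algebraic geometry II},
Cambridge University Press, 2003.

\bibitem{Wen} H. Wen,
{\em Cyclic $BV_\infty$ algebra and Frobenius manifold}, arXiv:2412.18325.

\bibitem{Yau} S.-T. Yau,
{\em On the Ricci curvature of a compact K\"{a}hler manifold and the complex
Monge-Amp\`{e}re equation I},
{\bf Comm. Pure Appl. Math. 31} (1978), 339--411.

\end{thebibliography}
\end{document}
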